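\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Osc}{\mathrm{Osc}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}

\title[Product form]{Product form of reflected L\'evy processes in the orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the obliquely reflected \textsc{L\'evy} processes without negative jumps whose stationary distributions have independent coordinates. The dimension and the dependence among the inputs are arbitrary, and the reflection matrix is any $P$-matrix. The criterion extends the skew-symmetry condition of \textsc{Harrison} and \textsc{Williams}. It implies that a stochastic fluid network has product form only in the trivial cases, which \textsc{Kella} had proved for two stations; even pairwise independence is impossible otherwise. Outside the class of networks, it yields fully coupled product-form models with non-exponential marginals in every dimension. The proof identifies the boundary measures on faces of all codimensions, and constructs the stationary process from approximations whose adjoint equations can be solved exactly.
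\end{abstract}

\maketitle

\section{Introduction}

Let $X(\cdot)$ be an integrable \textsc{L\'evy} process in $\rr^d$, none of whose coordinates has negative jumps. For $\theta\in\rr_+^d$ we write
\begin{equation}\label{psi}
\psi(\theta):=\log\ev\big[e^{-\theta\cdot X(1)}\big]
=\mu\cdot\theta+\tfrac12\,\theta'A\theta+\int_{\rr_+^d}\big(e^{-\theta\cdot x}-1+\theta\cdot x\big)\,\Pi(\dd x).
\end{equation}
Here $\mu=-\ev[X(1)]$, the matrix $A=(a_{jk})$ is nonnegative definite, and $\int(|x|\wedge|x|^2)\,\Pi(\dd x)<\infty$. Given a matrix $R=(r_{kj})$ with unit diagonal and columns $\mathbf r_1,\ldots,\mathbf r_d$, a \emph{reflected \textsc{L\'evy} process} is an $\rr_+^d$-valued process
\begin{equation}\label{Z}
Z(t)=Z(0)+X(t)+R\,L(t),\qquad 0\le t<\infty,
\end{equation}
in which each $L_j(\cdot)$ is continuous and nondecreasing, with
\begin{equation}\label{flat}
L_j(0)=0\qquad\text{and}\qquad\int_0^\infty\one_{\{Z_j(t)>0\}}\,\dd L_j(t)=0.
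\end{equation}
All processes are adapted to a filtration with respect to which $X(\cdot)$ is a \textsc{L\'evy} process. A probability measure $\pi$ is \emph{stationary} if there is such a process with $Z(t)$ distributed according to $\pi$ for all $t$. We call $\pi$ \emph{proper} if none of its marginals is $\delta_0$. Remark \ref{empty} shows how to remove coordinates which vanish identically.

The principal example is the \textsc{Harrison-Reiman} class, in which $R=\Id-P'$ for a nonnegative matrix $P$ of spectral radius less than one. Then \eqref{Z} has a unique solution, given by a \textsc{Lipschitz} map of the path $Z(0)+X(\cdot)$ (see \cite{HR}, \cite[Chapter 14]{Wh}). It describes the buffer contents in a network with routing matrix $P$. When $X(\cdot)$ is a vector of subordinators plus a drift, one speaks of a \emph{stochastic fluid network}.

\subsection{Product Form}

A stationary distribution has \emph{product form} if its coordinates are independent. For a nondegenerate Brownian motion $X(\cdot)$, \textsc{Harrison} \& \textsc{Williams} \cite{HW}, \cite{HW2} found that this property is governed by the skew-symmetry condition
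\begin{equation}\label{skew}
2A=RD+DR',\qquad D:=\mathrm{diag}(a_{11},\ldots,a_{dd}).
\end{equation}

The corresponding problem with jumps goes back to the 1990s. \textsc{Kella} proved that a fluid network with \emph{two} stations has product form only in trivial cases, first for independent inputs \cite{K96} and then for dependent ones \cite{K00}. \textsc{Konstantopoulos, Last} \& \textsc{Lin} \cite{KLL} reached the same conclusion for self-similar inputs. \textsc{Piera, Mazumdar} \& \textsc{Guillemin} \cite{PMG} gave necessary and sufficient conditions for reflected diffusions with jumps. They assume a stationary density with certain finiteness properties, and rely on the fact that in their setting $L(\cdot)$ does not charge the intersections of faces. Both features are absent in fluid networks.

These results are often summarized by saying that nontrivial fluid networks never have product form; see, for instance, the introduction of \cite{DDR}. We know of no proof of this for general networks with three or more stations, even with independent inputs, and of no criterion covering all processes \eqref{psi}. We settle both questions under the following standing assumption.

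\begin{asmp}\label{as}
All principal minors of $R$ are positive (that is, $R$ is a $P$-matrix), and all coordinates of $\ell:=R^{-1}\mu$ are positive.
\end{asmp}

\textsc{Harrison-Reiman} matrices are $P$-matrices. For them $\ell>0$ is the usual stability condition: there is then a unique stationary distribution, and $Z(t)$ converges to it in law from every initial condition \cite{KR}.

\subsection{The Main Results}

Let $\Pi_i$ be the \textsc{L\'evy} measure of $X_i(\cdot)$, let $\overline\Pi_i(x):=\Pi_i((x,\infty))$ and $\psi_i(s):=\psi(se_i)$, and put
\[
\Phi_i(s):=\frac{\psi_i(s)}{s}-\mu_i=\frac{a_{ii}}2\,s+\int_0^\infty(1-e^{-sx})\,\overline\Pi_i(x)\,\dd x,
\qquad \lambda_i:=\Phi_i(\infty).
\]
Thus $\lambda_i=0$ exactly when $X_i(\cdot)$ is deterministic, and $\lambda_i=\infty$ exactly when it has unbounded variation. For $K\subset\{1,\ldots,d\}$ with $|K|\ge2$, the dependence among the coordinates in $K$ is recorded by
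\[
\Psi_K(\theta):=\int\prod_{i\in K}(1-e^{-\theta_ix_i})\,\Pi(\dd x)+
\begin{cases}a_{jk}\theta_j\theta_k,&K=\{j,k\},\\ 0,&|K|\ge3.\end{cases}
\]
Expanding $e^{-\theta\cdot x}=\prod_i\big(1-(1-e^{-\theta_ix_i})\big)$ gives
\begin{equation}\label{expand}
\psi(\theta)=\sum_i\psi_i(\theta_i)+\sum_{|K|\ge2}(-1)^{|K|}\,\Psi_K(\theta).
\end{equation}

For $\gamma\in(0,\infty)^d$, let $\pi^\gamma$ be the product measure whose $i$-th marginal has the \textsc{Laplace} transform $\gamma_i/(\gamma_i+\Phi_i(s))$. This marginal is the \textsc{Pollaczek-Khinchine} law of a single queue driven by $X_i(\cdot)$, with the mean adjusted to $-\gamma_i$. We set
\begin{equation}\label{mc}
m_i:=\frac{\gamma_i}{\gamma_i+\lambda_i},\qquad c_i:=(1-m_i)\gamma_i+m_i\mu_i,\qquad h_i:=\frac{\Phi_i}{\gamma_i},
\end{equation}
so that $m_i$ is the mass at zero, and
\[
\chi_i(s):=s\big(1-m_i-m_ih_i(s)\big)=
\begin{cases}s,&\lambda_i=\infty,\\ (\gamma_i+\lambda_i)^{-1}\int(1-e^{-sx})\,\Pi_i(\dd x),&\lambda_i<\infty.\end{cases}
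\]
Write $m(I):=\prod_{i\in I}m_i$. For each $I\subset\{1,\ldots,d\}$, let $w^I\in\rr^d$ be the unique solution of
\begin{equation}\label{w}
w^I_i=0\quad(i\notin I),\qquad (Rw^I)_i=c_i\,m(I\setminus\{i\})\quad(i\in I).
\end{equation}
Finally, define the numbers $\sigma_{k,J}$ as the coefficients of the polynomial
\begin{equation}\label{S}
S_k(y):=\sum_{I\not\ni k}(Rw^I)_k\prod_{i\in I}(1+y_i)\prod_{l\notin I\cup\{k\}}(1-m_l-m_ly_l)
=\sum_{J\not\ni k}\sigma_{k,J}\prod_{i\in J}y_i .
\end{equation}

\begin{thm}\label{main}
A proper product measure $\pi$ is stationary if and only if $\pi=\pi^\gamma$ for some $\gamma\in(0,\infty)^d$ such that
\begin{enumerate}[(a)]
\item $w^I\ge0$ for every $I$;
\item $\gamma_k+\sigma_{k,\emptyset}=\mu_k$ for every $k$;
\item for every $K$ with $|K|\ge2$ and every $\theta\in\rr_+^d$,
\begin{equation}\label{gskew}
\Psi_K(\theta)=(-1)^{|K|}\sum_{k\in K}\sigma_{k,K\setminus\{k\}}\;\chi_k(\theta_k)\prod_{i\in K\setminus\{k\}}h_i(\theta_i).
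\end{equation}
\end{enumerate}
\end{thm}

Condition (b) is a system of $d$ equations for $\gamma$. Condition (c) is the analogue of \eqref{skew}: it prescribes the joint law of the inputs in terms of their marginal laws. In two important cases it leaves very little room for jumps.

\begin{thm}\label{rigid}
Suppose that $R$ is in the \textsc{Harrison-Reiman} class, or that every $X_i(\cdot)$ has unbounded variation. Then a proper product-form stationary distribution exists if and only if
\begin{enumerate}[(i)]
\item no $X_i(\cdot)$ is deterministic, and no two coordinates jump simultaneously;
\item $X_j(\cdot)$ has no jumps whenever $r_{kj}\ne0$ for some $k\neq j$;
\item the Gaussian covariance matrix $A$ satisfies \eqref{skew}.
\end{enumerate}
This distribution is then $\pi^\ell$.
\end{thm}

For nondegenerate $A$ this statement overlaps with \cite{PMG}. At the other extreme it answers the question about fluid networks, in a stronger form.

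\begin{cor}\label{fluid}
Let $R$ be in the \textsc{Harrison-Reiman} class, let $A=0$, and suppose that the stationary distribution $\pi$ is proper. Then the following are equivalent:
\begin{enumerate}[(1)]
\item the coordinates are pairwise independent under $\pi$;
\item $\pi$ has product form;
\item $R=\Id$, and $X_1(\cdot),\ldots,X_d(\cdot)$ are independent.
\end{enumerate}
\end{cor}

The signs in the reflection matrix are essential here. If an idle station slows the others down, then product form occurs for a large class of jump distributions.

\begin{thm}\label{new}
Let $Q=(q_{kj})$ have zero diagonal and positive off-diagonal entries, and let $\gamma\in(0,\infty)^d$. Let $\Pi_1,\ldots,\Pi_d$ be nonzero finite measures on $(0,\infty)$ with $\Pi_i(\dd x)\ge\kappa\,\overline\Pi_i(x)\,\dd x$ for some $\kappa>0$. For all small $\varepsilon>0$ there is a compound \textsc{Poisson} process with drift, with marginal \textsc{L\'evy} measures $\Pi_i$, such that Assumption \ref{as} holds and $\pi^\gamma$ is stationary for $R=\Id+\varepsilon Q$.
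\end{thm}

\begin{rem}\label{empty}
Let $E$ be the set of coordinates which vanish identically in a stationary process, and $N$ its complement. By \eqref{Z}, the process $X_E(\cdot)$ is continuous and of bounded variation, hence deterministic. Solving for $L_E(\cdot)$ shows that $Z_N(\cdot)$ is driven by $X_N(\cdot)$ plus a drift, with reflection matrix
\[
\tilde R=R_{NN}-R_{NE}R_{EE}^{-1}R_{EN}.
\]
After the columns are normalized, Assumption \ref{as} holds again, the \textsc{Harrison-Reiman} class is preserved, and the stationary law is proper. In a network, $\tilde r_{kj}<0$ exactly when some route from $j$ to $k$ has all its intermediate stations in $E$. Thus \emph{a stable stochastic fluid network has product form if and only if the stations which are not permanently empty have independent inputs and no route leads from one of them to another.}
\end{rem}

\begin{rem}
Here are two instances of Theorem \ref{main} with $d=2$ and $\gamma=(1,1)$. All jump sizes are independent and standard exponential, and $\alpha:=\frac12\delta_0+\frac14e^{-x/2}\,\dd x$.

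First take $r_{12}=0$, $r_{21}=1$ and linear drifts $-2$ and $-3$. Let each coordinate jump alone at rate $\frac12$, and let both jump together at rate $\frac12$. Then $S_1=0$ and $S_2=1+y_1$, and $\alpha\otimes\alpha$ is stationary.

Next take $r_{12}=1$, $r_{21}=-1$. Let $X_1(\cdot)$ be a Brownian motion with variance $2$ and drift $-\frac32$, and let $X_2(\cdot)$ be independent of it, with linear drift $-1$ and jumps at rate $1$. Then $S_1=\frac12(1+y_2)$ and $S_2=-(1+y_1)$, and $(e^{-x}\dd x)\otimes\alpha$ is stationary, although (ii) fails.
\end{rem}

\begin{rem}
Corollary \ref{fluid} does not extend to negative jumps. The queue lengths in a tandem of $M/M/1$ queues are obtained by reflecting a compound \textsc{Poisson} process, and they have product form.
\end{rem}

\subsection{Preview}

Section \ref{sec2} shows that stationarity amounts to an adjoint relation between $\pi$ and certain boundary measures. The necessity of this relation is standard (cf.\ \cite{KW92}, \cite{KLL}), and general converses for constrained martingale problems are in \cite{KS}. We give a direct proof of the converse that we need. It solves the adjoint equation exactly for approximating processes, and passes to the limit with the oscillation inequality of \cite{Wi}. That scheme is used with lattice approximations in \cite{SK}, to obtain duality for reflected Brownian motions. Our approximations come instead from mollification, as in the proof of the superposition principle in \cite{F}.

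Section \ref{sec3} determines the boundary measures. We recover them by sending one \textsc{Laplace} variable to infinity, as is done for Brownian motion in \cite{DMW}. The new feature is that they may charge faces of every codimension. Their weights on these faces are the vectors $w^I$, and a \textsc{Schur} complement identity for these vectors supplies the signs on which Theorem \ref{rigid} rests. Section \ref{sec4} completes the proofs.

\section{Approximating processes}\label{sec2}

\subsection{The Adjoint Relation}

We write $\hat\nu(\theta)=\int e^{-\theta\cdot z}\,\nu(\dd z)$.

\begin{lemma}\label{nec}
If $\pi$ is stationary, then there are measures $\nu_j$ on $\{z\in\rr_+^d:z_j=0\}$, of total mass $\ell_j$, such that
\begin{equation}\label{bar}
\psi(\theta)\,\hat\pi(\theta)=\sum_{j=1}^d(\theta\cdot\mathbf r_j)\,\hat\nu_j(\theta),\qquad\theta\in\rr_+^d.
\end{equation}
\end{lemma}

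\begin{proof}
Put $\nu_j(\cdot):=\ev\int_0^1\one_{\{Z(s)\in\,\cdot\,\}}\,\dd L_j(s)$. By \textsc{It\^o}'s formula,
\[
e^{-\theta\cdot Z(t)}-e^{-\theta\cdot Z(0)}-\psi(\theta)\int_0^te^{-\theta\cdot Z(s)}\,\dd s+\sum_j(\theta\cdot\mathbf r_j)\int_0^te^{-\theta\cdot Z(s)}\,\dd L_j(s)
\]
is a square-integrable martingale. As $R'$ is a $P$-matrix, there is a vector $v>0$ with $R'v>0$. For $\theta=\varepsilon v$ all terms of the last sum are nonnegative, so taking expectations at $t=1$ gives \eqref{bar} for this $\theta$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ shows that every $\nu_j$ is finite. Hence \eqref{bar} holds for all $\theta$. Its first-order terms at the origin show that the vector of total masses is $R^{-1}\mu$.
\end{proof}

For a product measure $\pi=\pi_1\otimes\cdots\otimes\pi_d$ and $I\subset\{1,\ldots,d\}$, we define
\[
B_I:=\{z\in\rr_+^d:\ z_i=0\text{ exactly for }i\in I\},\qquad
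\omega_I:=\bigotimes_{i\in I}\delta_0\otimes\bigotimes_{l\notin I}\pi_l\big|_{(0,\infty)} .
\]
The measure $\omega_I$ is carried by $B_I$.

\begin{thm}\label{suff}
Let $\pi$ be a product probability measure on $\rr_+^d$. Suppose that \eqref{bar} holds, where each $\nu_j$ is a nonnegative linear combination of the measures $\omega_I$ with $I\ni j$. Then $\pi$ is stationary.
\end{thm}

We prove this in the next two subsections.

\subsection{Stationary Approximations}

Let $\mathcal L$ be the generator of $X(\cdot)$, and let $C_b^\infty$ denote the functions on $\rr^d$ which are bounded together with each of their derivatives. Then
\begin{equation}\label{bar2}
\int\mathcal Lu\,\dd\pi+\sum_j\int\mathbf r_j\cdot\nabla u\,\dd\nu_j=0,\qquad u\in C_b^\infty .
\end{equation}
Indeed, \eqref{bar} extends to imaginary $\theta$ by analyticity and continuity. Since $|\psi(\theta)|\le C(1+|\theta|^2)$ there, \textsc{Fourier} inversion gives \eqref{bar2} for compactly supported $u$. A cutoff and dominated convergence give the general case.

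Let $\rho(x)=1/(4\cosh^2(x/2))$ be the logistic density. For $\varepsilon>0$ put
\[
\rho_\varepsilon(x):=\prod_{i=1}^d\varepsilon^{-1}\rho(x_i/\varepsilon),\qquad
p:=\pi*\rho_\varepsilon,\qquad n_j:=\nu_j*\rho_\varepsilon,\qquad\beta_j:=n_j/p .
\]
Because $|(\log\rho)'|\le1$ and $\pi$ is a product measure,
\[
p\ \ge\ \prod_{i\in I}\hat\pi_i(1/\varepsilon)\cdot(\omega_I*\rho_\varepsilon)\qquad\text{for every }I.
\]
So $\beta_j$ is bounded. Each derivative of $\rho_\varepsilon$ is bounded in absolute value by a multiple of $\rho_\varepsilon$, and therefore $\beta_j\in C_b^\infty$. Our approximating process is the solution of
\begin{equation}\label{Y}
Y^\varepsilon(t)=Y^\varepsilon(0)+X(t)+R\,L^\varepsilon(t),\qquad L^\varepsilon_j(t):=\int_0^t\beta_j(Y^\varepsilon(s))\,\dd s,
\end{equation}
where $Y^\varepsilon(0)$ has density $p$ and is independent of $X(\cdot)$.

\begin{lemma}\label{stat}
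$Y^\varepsilon(t)$ has density $p$ for every $t$. Consequently, for measurable $g\ge0$,
\begin{equation}\label{occ}
\ev\int_0^Tg(Y^\varepsilon(t))\,\dd L_j^\varepsilon(t)=T\int g\,n_j\,\dd x .
\end{equation}
\end{lemma}

\begin{proof}
The generator of \eqref{Y} is $\mathcal G=\mathcal L+\sum_j\beta_j\,\mathbf r_j\cdot\nabla$. Apply \eqref{bar2} to $u(\cdot+x)$ and integrate against $\rho_\varepsilon(x)\,\dd x$. As $\mathcal L$ commutes with translations, we get $\int p\,\mathcal Gu\,\dd x=0$ for all $u\in C_b^\infty$.

For each path of $X(\cdot)$, equation \eqref{Y} is an ordinary differential equation for $Y^\varepsilon-X$. The derivatives of its solution in the initial point are bounded by deterministic constants on compact time intervals. So its semigroup $(P_t)$ preserves $C_b^\infty$. For $g\in C_b^\infty$, \textsc{It\^o}'s formula gives $P_{t+s}g-P_tg=\int_0^sP_v\,\mathcal GP_tg\,\dd v$. The continuous function $t\mapsto\int p\,P_tg\,\dd x$ thus has right derivative $\int p\,\mathcal GP_tg\,\dd x=0$, and is constant.
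\end{proof}

\subsection{Passage to the Limit}

We use the following oscillation inequality \cite[Theorem 5.1]{Wi}, which holds for completely-$S$ matrices and hence for $P$-matrices. Let $z=x+Rl$ be c\`adl\`ag paths on $[s,t]$, with $z\ge0$ and $l$ nonnegative and nondecreasing. Suppose that $\int_{(s,t]}\one_{\{z_j>\delta\}}\,\dd l_j=0$ for all $j$. Then
\begin{equation}\label{osc}
\Osc(l,[s,t])\le C\big(\Osc(x,[s,t])+\delta\big),
\end{equation}
where $C$ depends only on $R$.

\begin{proof}[Proof of Theorem \ref{suff}]
\emph{Step 1: a lower bound.} Fix $T$, let $\delta:=\sqrt\varepsilon$, and set
\[
U:=\sum_j\int_0^T\one_{\{Y_j^\varepsilon>\delta\}}\,\dd L_j^\varepsilon+\sum_j\int_0^T\one_{\{Y_j^\varepsilon<-\delta\}}\Big(\dd t+\sum_i\dd L_i^\varepsilon\Big).
\]
The measures $\pi$ and $\nu_i$ live on $\rr_+^d$, and $\nu_j$ lives on $\{z_j=0\}$. So Lemma \ref{stat} gives $\ev[U]\le CT\int_{|x|>\delta/\varepsilon}\rho(x)\,\dd x\to0$. Since $X(\cdot)$ has no negative jumps,
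\[
F(u):=\max_j\,\sup\{X_j(s)-X_j(t):\ 0\le s\le t\le T,\ t-s\le u\}
\]
tends to zero a.s.\ as $u\downarrow0$.

We work on the event that all $Y_j^\varepsilon(0)\ge-\delta$, whose probability tends to one. Suppose $Y_j^\varepsilon(t)<-\delta$, and let $s:=\sup\{v\le t:Y_j^\varepsilon(v)\ge-\delta\}$. There are no negative jumps, so $Y_j^\varepsilon(s)\ge-\delta$. Also $t-s$ and all increments $L_i^\varepsilon(t)-L_i^\varepsilon(s)$ are at most $U$. Hence, with a constant $C\ge1$,
\[
Y_j^\varepsilon\ge-\eta\quad\text{on }[0,T],\qquad \eta:=\delta+F(U)+CU,
\]
and $\eta\to0$ in probability.

\smallskip
\emph{Step 2: tightness.} Apply \eqref{osc} to $z=Y^\varepsilon+\eta\,(1,\ldots,1)'$ and $l_j=\int_0^\cdot\one_{\{Y_j^\varepsilon\le\delta\}}\,\dd L_j^\varepsilon$, with threshold $\delta+\eta$. As $0\le L_j^\varepsilon-l_j\le U$, we obtain
\[
\Osc(L^\varepsilon,[s,t])\le C'\big(\Osc(X,[s,t))+\eta\big),\qquad0\le s<t\le T.
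\]
The half-open interval is allowed because $L^\varepsilon(\cdot)$ is continuous. The modulus of continuity of $L^\varepsilon(\cdot)$ is therefore at most $2C'$ times the sum of $\eta$ and the c\`adl\`ag modulus of $X(\cdot)$. It follows that along some sequence $\varepsilon\downarrow0$ the triples $(Y^\varepsilon(0),X,L^\varepsilon)$ converge in law to a triple $(Z(0),X,L)$, with $L(\cdot)$ continuous and nondecreasing. By \textsc{Skorokhod}'s representation we may take the convergence to be almost sure.

\smallskip
\emph{Step 3: the limit.} Define $Z(\cdot)$ by \eqref{Z}. Then $Y^\varepsilon(t_\varepsilon)\to Z(t)$ whenever $t_\varepsilon\to t$ and $X(\cdot)$ is continuous at $t$. In particular $Z(t)$ has law $\pi$ for each $t$, and by right continuity $Z(\cdot)$ stays in $\rr_+^d$. Since $\dd L_j$ has no atoms, we also have
\[
\int_0^T(|Y_j^\varepsilon|\wedge1)\,\dd L_j^\varepsilon\ \longrightarrow\ \int_0^T(Z_j\wedge1)\,\dd L_j .
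\]
The expectation of the left side tends to zero by \eqref{occ}, so \textsc{Fatou}'s lemma gives \eqref{flat}. Finally, the increments of $X(\cdot)$ after time $t$ are independent of the triple up to time $t$, since this holds before the limit.
\end{proof}

\section{Boundary measures}\label{sec3}

The definitions \eqref{w} and \eqref{S} make sense for arbitrary numbers $m_i$, $c_i$, and in this section we do not assume \eqref{mc}. For $j,k\notin I$, consider the \textsc{Schur} complements
\[
r_{kj|I}:=r_{kj}-R_{kI}\,R_{II}^{-1}\,R_{Ij}.
\]
The number $r_{kk|I}$ is a ratio of two principal minors of $R$, so it is positive.

\begin{lemma}\label{schur}
For $j,k\notin I$, possibly equal,
\begin{equation}\label{rec}
\big(Rw^{I\cup\{j\}}\big)_k-m_j\,(Rw^I)_k=r_{kj|I}\;w_j^{I\cup\{j\}} .
\end{equation}
Consequently, for $j\ne k$,
\begin{align}
c_k-m_k\sigma_{k,\emptyset}&=\sum_{I\not\ni k}r_{kk|I}\;w_k^{I\cup\{k\}}\prod_{l\notin I\cup\{k\}}(1-m_l),\label{gam}\\
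\sigma_{k,\{j\}}&=\sum_{I\not\ni j,k}r_{kj|I}\;w_j^{I\cup\{j\}}\prod_{l\notin I\cup\{j,k\}}(1-m_l).\label{sig}
\end{align}
\end{lemma}

\begin{proof}
The vector $v:=w^{I\cup\{j\}}-m_jw^I$ is supported on $I\cup\{j\}$ and has $v_j=w_j^{I\cup\{j\}}$. By \eqref{w}, $(Rv)_i=0$ for $i\in I$. Hence $v_I=-R_{II}^{-1}R_{Ij}v_j$, which gives \eqref{rec}.

For $j=k$ the left side of \eqref{rec} is $c_km(I)-m_k(Rw^I)_k$. Multiply by $\prod_{l\notin I\cup\{k\}}(1-m_l)$ and sum over $I\not\ni k$. The coefficient of $c_k$ is $\prod_{l\ne k}(m_l+1-m_l)=1$, and \eqref{gam} follows. To get \eqref{sig}, differentiate \eqref{S} in $y_j$ at $y=0$, pair $I$ with $I\cup\{j\}$, and use \eqref{rec}.
\end{proof}

\begin{thm}\label{bdry}
Let $\pi$ be a product probability measure which satisfies \eqref{bar} with finite measures $\nu_j$ carried by $\{z_j=0\}$. Put $m_j:=\pi_j(\{0\})$. Then the finite limits $c_j:=\lim_{s\to\infty}\psi_j(s)\hat\pi_j(s)/s$ exist, and with $w^I$ given by \eqref{w},
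\begin{equation}\label{nu}
\nu_j=\sum_{I\ni j}w_j^I\,\omega_I,\qquad j=1,\ldots,d.
\end{equation}
\end{thm}

\begin{proof}
Fix $j$ and $\vartheta\in\rr_+^d$ with $\vartheta_j=0$. Take $\theta=\vartheta+se_j$ in \eqref{bar}, divide by $s$, and let $s\to\infty$. By dominated convergence the right side tends to
\begin{equation}\label{lim}
\sum_ir_{ji}\int_{\{z_j=0\}}e^{-\vartheta\cdot z}\,\nu_i(\dd z).
\end{equation}
The case $\vartheta=0$ shows that $c_j$ exists. In general,
\begin{equation}\label{split}
\psi(\vartheta+se_j)=\psi_j(s)+\psi(\vartheta)+s\,(A\vartheta)_j+\int(1-e^{-sx_j})(1-e^{-\vartheta\cdot x})\,\Pi(\dd x).
\end{equation}
The last integral is $o(s)$, because its integrand divided by $s$ is dominated by the integrable function $x_j\,(1\wedge\vartheta\cdot x)$. Moreover $(A\vartheta)_j\,\hat\pi_j(s)\to0$. Indeed, if $a_{jj}=0$ the $j$-th row of $A$ vanishes. If $a_{jj}>0$ then $\psi_j(s)/s\to\infty$, and the finiteness of $c_j$ forces $\hat\pi_j(s)\to0$.

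So \eqref{lim} equals $c_j\prod_{l\ne j}\hat\pi_l(\vartheta_l)$. By the uniqueness of \textsc{Laplace} transforms of finite signed measures,
\[
\sum_ir_{ji}\,\nu_i\big|_{\{z_j=0\}}=c_j\,\delta_0\otimes\bigotimes_{l\ne j}\pi_l .
\]
Restrict this identity to $B_I$ with $I\ni j$. Since $\nu_i(B_I)=0$ for $i\notin I$, we find
\[
\sum_{i\in I}r_{ji}\,\nu_i\big|_{B_I}=c_j\,m(I\setminus\{j\})\,\omega_I,\qquad j\in I.
\]
Inverting $R_{II}$ gives $\nu_i|_{B_I}=w_i^I\,\omega_I$.
\end{proof}

\begin{lemma}\label{alg}
Let $\pi$ be a product probability measure, let $m_j=\pi_j(\{0\})$, and let $c\in\rr^d$. Define $\nu_j$ by \eqref{w} and \eqref{nu}, and put $y_i:=1/\hat\pi_i(\theta_i)-1$. Then \eqref{bar} is equivalent to
\begin{equation}\label{key}
\psi(\theta)=\sum_k\theta_k\Big[c_k(1+y_k)+(1-m_k-m_ky_k)\,S_k(y)\Big].
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{bar} is $\sum_k\theta_k\sum_I(Rw^I)_k\,\hat\omega_I(\theta)$, and
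\[
\frac{\hat\omega_I(\theta)}{\hat\pi(\theta)}=\prod_{i\in I}(1+y_i)\prod_{l\notin I}(1-m_l-m_ly_l).
\]
After division by $\hat\pi(\theta)$, the sets $I\not\ni k$ contribute $(1-m_k-m_ky_k)S_k(y)$ to the inner sum. By \eqref{w}, the sets $I\ni k$ contribute
\[
c_k(1+y_k)\prod_{l\ne k}\big(m_l(1+y_l)+1-m_l-m_ly_l\big)=c_k(1+y_k).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the marginals.} Let $\pi$ be a proper stationary product measure. Take $\nu_j$ from Lemma \ref{nec}, and $m_j$, $c_j$ from Theorem \ref{bdry}. All $m_j<1$, so no $\omega_I$ vanishes, and \eqref{nu} gives $w^I\ge0$. Put $\gamma_k:=c_k-m_k\sigma_{k,\emptyset}$. The total mass of $\nu_k$ is
\[
\sum_{I\not\ni k}w_k^{I\cup\{k\}}\prod_{l\notin I\cup\{k\}}(1-m_l)=\ell_k>0 .
\]
As all $r_{kk|I}$ are positive, \eqref{gam} shows that $\gamma_k>0$. For $\theta=se_k$, identity \eqref{key} reads
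\[
\mu_k+\Phi_k(s)=\sigma_{k,\emptyset}+\gamma_k/\hat\pi_k(s).
\]
Letting $s\downarrow0$ gives $\mu_k=\sigma_{k,\emptyset}+\gamma_k$, and then $\hat\pi_k=\gamma_k/(\gamma_k+\Phi_k)$. Thus $\pi=\pi^\gamma$, the numbers $m_k$ and $c_k$ are those of \eqref{mc}, and (a), (b) hold.

\smallskip
\emph{Step 2: the mixed terms.} Now let $\gamma$ be any positive vector satisfying (b). Take $\pi=\pi^\gamma$, with $m_k$, $c_k$ as in \eqref{mc}. Then $y_i=h_i(\theta_i)$ and $c_k-m_k\sigma_{k,\emptyset}=\gamma_k$, so
\[
\theta_k\big[c_k(1+y_k)+(1-m_k-m_ky_k)\,\sigma_{k,\emptyset}\big]=\psi_k(\theta_k).
\]
In view of \eqref{expand}, identity \eqref{key} becomes
\[
\sum_{|K|\ge2}(-1)^{|K|}\Psi_K(\theta)=\sum_{|K|\ge2}\ \sum_{k\in K}\sigma_{k,K\setminus\{k\}}\,\chi_k(\theta_k)\prod_{i\in K\setminus\{k\}}h_i(\theta_i).
\]
On each side, the term indexed by $K$ depends only on $(\theta_i)_{i\in K}$ and vanishes when one of these variables does. By induction on $|K|$, the sums agree if and only if they agree term by term. So \eqref{key} is equivalent to (c).

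Together with Step 1 this proves necessity. Conversely, under (a)--(c) the measures \eqref{nu} are nonnegative and satisfy \eqref{bar}, by Lemma \ref{alg}. Theorem \ref{suff} then shows that $\pi^\gamma$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
\emph{Step 1: coordinates with an atom.} Suppose that a proper product measure is stationary. By Theorem \ref{main} it is some $\pi^\gamma$ satisfying (a)--(c), and properness means that all $\lambda_i>0$. We claim that
\begin{equation}\label{claim}
c=\gamma,\qquad\text{and}\qquad m_k\,r_{kj}=0\quad\text{for all }j\ne k.
\end{equation}
If all coordinates have unbounded variation, then $m=0$ and this is clear.

Let $R$ be in the \textsc{Harrison-Reiman} class. The \textsc{Neumann} series shows that $R_{II}^{-1}\ge0$, so $r_{kj|I}\le r_{kj}\le0$ for $j\neq k$. Hence every term of \eqref{sig} is nonpositive. Fix $k$ with $m_k>0$. Then $a_{kk}=0$, so $a_{jk}=0$ and $\Psi_{\{j,k\}}\ge0$ for all $j\ne k$. On the other hand, \eqref{gskew} gives
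\[
\Psi_{\{j,k\}}(\theta)=\sigma_{k,\{j\}}\,\chi_k(\theta_k)h_j(\theta_j)+\sigma_{j,\{k\}}\,\chi_j(\theta_j)h_k(\theta_k),
\]
and the functions $\chi_i$, $h_i$ are positive on $(0,\infty)$. Therefore $\sigma_{k,\{j\}}=0$, and every term of \eqref{sig} vanishes:
\begin{equation}\label{zero}
r_{kj|I}\;w_j^{I\cup\{j\}}=0\qquad\text{for all }j\ne k\text{ and }I\not\ni j,k.
\end{equation}
Starting from $w^\emptyset=0$, the recursion \eqref{rec} now yields $(Rw^I)_k=0$ for all $I\not\ni k$. So $\sigma_{k,\emptyset}=0$, and (b) and \eqref{mc} give $c_k=\gamma_k$. This equality is trivial when $m_k=0$, so $c=\gamma$. In particular $w_j^{\{j\}}=\gamma_j>0$ for every $j$. Taking $I=\emptyset$ in \eqref{zero} completes the proof of \eqref{claim}.

\smallskip
\emph{Step 2: the exponent.} By \eqref{claim}, the system \eqref{w} is solved by $w_j^I=\gamma_j\,m(I\setminus\{j\})$, $j\in I$. Hence
\begin{equation}\label{simple}
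\nu_j=\gamma_j\,\delta_0\otimes\bigotimes_{l\ne j}\pi_l ,
\end{equation}
and comparing total masses gives $\gamma=\ell$. For these measures, \eqref{bar} says that $\psi(\theta)=\sum_j(\theta\cdot\mathbf r_j)(\ell_j+\Phi_j(\theta_j))$. Since $R\ell=\mu$, this is the identity
\begin{equation}\label{lin}
\psi(\theta)-\sum_j\psi_j(\theta_j)=\sum_{j\ne k}r_{kj}\,\theta_k\,\Phi_j(\theta_j).
\end{equation}
Keep only the variables $\theta_j$ and $\theta_k$, divide by $\theta_k$, and let $\theta_k\to\infty$. The jump integral disappears as in \eqref{split}, and $\Phi_k(\theta_k)/\theta_k\to a_{kk}/2$. We are left with
\[
a_{jk}\,\theta_j=r_{kj}\,\Phi_j(\theta_j)+\tfrac12\,r_{jk}\,a_{kk}\,\theta_j .
\]
If $r_{kj}\ne0$, then $\Phi_j$ is linear and so $\Pi_j=0$. This is (ii). In all cases we now get $2a_{jk}=r_{kj}a_{jj}+r_{jk}a_{kk}$, which is (iii). Substituting back into \eqref{lin} gives
\[
\int(1-e^{-\theta_jx_j})(1-e^{-\theta_kx_k})\,\Pi(\dd x)=0,
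\]
and (i) follows.

\smallskip
\emph{Step 3: the converse.} Conditions (i)--(iii) imply \eqref{lin}, both sides being equal to $\sum_{j<k}a_{jk}\theta_j\theta_k$. Thus the proper measure $\pi^\ell$ satisfies \eqref{bar} with the measures \eqref{simple}, taken at $\gamma=\ell$. Theorem \ref{suff} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fluid}]
Assume (2). Since $A=0$, condition (i) of Theorem \ref{rigid} shows that every coordinate has jumps and that the coordinates are independent. Then (ii) forces $R=\Id$, which gives (3). Next, $\pi$ is the limit law of the process started at $Z(0)=0$, so (3) implies (1).

To deduce (2) from (1), we show that $\pi$ is \emph{associated}, meaning that any two bounded nondecreasing functions are nonnegatively correlated. A single random variable is associated. The property is preserved by joining independent vectors, by nondecreasing maps and by weak limits \cite{EPW}. Each increment of $X(\cdot)$ is a weak limit of finite sums $x_0+\sum_nN_nx_n$, with independent \textsc{Poisson} variables $N_n$ and with $x_n\in\rr_+^d$ for $n\ge1$. So the increments over any finite grid are jointly associated.

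Let $\Gamma$ be the reflection map. It satisfies $\Gamma(\tilde x)\ge\Gamma(x)$ whenever $\tilde x-x$ is nonnegative and nondecreasing \cite{KW96}, and it is continuous in the \textsc{Skorokhod} $J_1$ topology \cite[Chapter 14]{Wh}. Let $X^n(\cdot)$ be the step interpolation of $X(\cdot)$ on the grid of mesh $t/n$. Then $\Gamma(X^n)(t)$ is a nondecreasing function of the increments, and it converges a.s.\ to $\Gamma(X)(t)$. Letting $n\to\infty$ and then $t\to\infty$, we see that $\pi$ is associated.

Finally, bounded associated variables which are uncorrelated are mutually independent \cite{NW}. Under (1) this applies to the variables $1-e^{-z_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
\emph{Step 1: the drift.} The numbers $\lambda_i=\int\overline\Pi_i(x)\,\dd x$ are positive and finite, and $m_i\in(0,1)$ does not depend on $\varepsilon$. We look for a linear drift $-b$, so that $\mu=b-\lambda$. Then $c_i=m_ib_i$ and $w^I_I=m(I)\,R_{II}^{-1}b_I$.

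Expand $R_{II}^{-1}$ in its \textsc{Neumann} series. For a set $H\not\ni k$ we have
\[
\sum_{I\supset H,\ I\not\ni k}\ \prod_{i\in I}m_i(1+y_i)\prod_{l\notin I\cup\{k\}}(1-m_l-m_ly_l)=\prod_{i\in H}m_i(1+y_i).
\]
So, for small $\varepsilon$, formula \eqref{S} becomes
\begin{equation}\label{paths}
S_k(y)=\sum_{n\ge1}(-1)^{n-1}\varepsilon^n\sum_{i_1,\ldots,i_n\ne k}q_{ki_1}q_{i_1i_2}\cdots q_{i_{n-1}i_n}\,b_{i_n}\prod_{i\in\{i_1,\ldots,i_n\}}m_i(1+y_i).
\end{equation}
In particular $\sigma_{k,\emptyset}$ is linear in $b$, with coefficients of order $\varepsilon$. Condition (b) reads $b_k=\gamma_k+\lambda_k+\sigma_{k,\emptyset}$, and hence has a solution $b=\gamma+\lambda+O(\varepsilon)$. For this $b$ and small $\varepsilon$, both (a) and Assumption \ref{as} hold.

A path in \eqref{paths} contributes to $\sigma_{k,J}$ only if it visits every element of $J$. For $J\neq\emptyset$ the shortest such paths have $n=|J|$ and positive weight. Hence, for $k\in K$ and $|K|\ge2$,
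\begin{equation}\label{order}
s_{k,K}:=(-1)^{|K|}\sigma_{k,K\setminus\{k\}}=\varepsilon^{|K|-1}\big(C_{k,K}+O(\varepsilon)\big),\qquad C_{k,K}>0 .
\end{equation}
We also set $s_{k,\{k\}}:=\gamma_k+\lambda_k$.

\smallskip
\emph{Step 2: the jumps.} For nonempty $K$ and $k\in K$, define finite measures on $(0,\infty)^K$ by
\[
M_{k,K}:=\frac{\Pi_k(\dd x_k)}{\gamma_k+\lambda_k}\otimes\bigotimes_{i\in K\setminus\{k\}}\frac{\overline\Pi_i(x_i)\,\dd x_i}{\gamma_i},
\qquad N_K:=\sum_{k\in K}s_{k,K}\,M_{k,K}.
\]
Then $N_{\{k\}}=\Pi_k$. For $|K|\ge2$, the integral of $\prod_{i\in K}(1-e^{-\theta_ix_i})$ against $N_K$ is the right side of \eqref{gskew}. It thus suffices to find a finite measure $\Pi$ whose projection on the coordinates in $K$ agrees with $N_K$ on $(0,\infty)^K$, for every $K$.

Write $\mathrm{pr}_K$ for this projection, and put
\[
\Lambda_K:=\sum_{H\supset K}(-1)^{|H\setminus K|}\,\mathrm{pr}_KN_H .
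\]
Let $H\supsetneq K$. If $k\in K$, then $\mathrm{pr}_KM_{k,H}$ is a multiple of $M_{k,K}$. If $k\in H\setminus K$, it is a multiple of $\bigotimes_{i\in K}\overline\Pi_i(x_i)\,\dd x_i$. By the hypothesis on $\Pi_i$, this measure is dominated by a multiple of $M_{i,K}$ for any $i\in K$. None of these constants depends on $\varepsilon$. So \eqref{order} gives $\mathrm{pr}_KN_H\le C\varepsilon N_K$, and $\Lambda_K\ge0$ for small $\varepsilon$.

Place $\Lambda_K$ on the set of $x\in\rr_+^d$ whose positive coordinates are exactly those in $K$, and let $\Pi:=\sum_K\Lambda_K$. By inclusion and exclusion, $\sum_{H\supset K}\mathrm{pr}_K\Lambda_H=N_K$. Hence $\Pi$ has the required projections, condition (c) holds, and Theorem \ref{main} applies.
\end{proof}

\end{document}
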